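\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1cm]{caption}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\chis}{\chi'_s}
\newcommand{\oms}{\omega'_s}

\title{\large\bf Planar Graphs Can Need $4\Delta-3$ Colors\\ in a Strong Edge-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf ABSTRACT}
\bigskip
\noindent
For every odd $\Delta\ge 7$ we construct a planar graph with maximum degree
$\Delta$ and strong chromatic index $4\Delta-3$. This improves the lower bound
$4\Delta-4$ given by Faudree, Gy\'arf\'as, Schelp, and Tuza in 1990. We also
prove that $4\Delta-4$ is the largest size of a strong clique in a planar graph
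when $\Delta\ge19$. So the analogue of Wegner's conjecture for squares of line
graphs of planar graphs is false.

\section{Introduction}
\label{sec:intro}

The \emph{square} $G^2$ of a graph $G$ is obtained by joining every two vertices
at distance 2. Much of the work on coloring squares is guided by an idea of
Wegner~\cite{Wegner}: among graphs with a given maximum degree $\Delta$, the
largest number of colors should already be forced by a clique. He conjectured
this for every power, both for all graphs and for planar graphs;
see~\cite{Cranston,LuWang}.

For squares of planar graphs with large $\Delta$, the idea has proved correct.
Bonamy, Cranston, and Postle~\cite{BCP} showed that $\Delta+2$ colors suffice
when the girth is at least five, and that a clique can force this many.
Recently, Lu and Wang~\cite{LuWang} showed that $\lfloor 3\Delta/2\rfloor+1$
colors suffice with no girth hypothesis, which matches the cliques found by
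Wegner. Here we consider the same problem with edges in place of vertices.

Two distinct edges of $G$ \emph{conflict} if they share an endpoint, or if an
endpoint of one is adjacent to an endpoint of the other. A \emph{strong
edge-coloring} gives different colors to edges that conflict. The \emph{strong
chromatic index} $\chis(G)$ is the least number of colors in such a coloring. A
\emph{strong clique} is a set of pairwise conflicting edges, and $\oms(G)$ is
the largest size of one. Thus $\chis(G)$ and $\oms(G)$ are the chromatic number
and clique number of the square of the line graph of $G$. The basic result for
planar graphs is the following.

\begin{theorem}[Faudree, Gy\'arf\'as, Schelp, and Tuza~\cite{FGST}]
\label{thm:FGST}
Every planar graph $G$ with maximum degree $\Delta$ satisfies
$\chis(G)\le 4\Delta+4$. For every $\Delta\ge2$, some planar graph $G$ with
maximum degree $\Delta$ satisfies $\chis(G)=\oms(G)=4\Delta-4$.
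\end{theorem}

For the upper bound, split the edges into $\Delta+1$ matchings by Vizing's
Theorem; then contract each matching in turn and apply the 4 Color Theorem. When
$\Delta\ge7$, only $\Delta$ matchings are needed, so $\chis(G)\le4\Delta$;
see~\cite{BHHV}. For the lower bound, take a 4-cycle and give each pair of
opposite vertices $\Delta-2$ new common neighbors, inside the cycle for one pair
and outside for the other. All $4\Delta-4$ edges of this graph pairwise
conflict.

As far as we know, no better lower bound has been found for large $\Delta$.
Wegner's idea suggests where to look for the truth.

\begin{question}
\label{q:main}
Among planar graphs with maximum degree $\Delta$, where $\Delta$ is large, is
the maximum of $\chis$ equal to the maximum of $\oms$?
\end{question}

Our main result shows that the example above is the best possible clique, and
that some planar graphs nevertheless need more colors. So the answer to
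Question~\ref{q:main} is no for every odd $\Delta\ge19$.

\begin{theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every odd $\Delta\ge7$ there is a planar graph $G_\Delta$ with
maximum degree $\Delta$ and $\chis(G_\Delta)\ge4\Delta-3$.
\item[(b)] If $\Delta\ge19$ and $G$ is a planar graph with maximum degree at
most $\Delta$, then $\oms(G)\le4\Delta-4$.
\end{enumerate}
\end{theorem}

The graph $G_7$ is shown in Figure~\ref{fig:ring}. In Section~\ref{sec:more} we
show that $\chis(G_\Delta)$ is exactly $4\Delta-3$. There we also list examples
that extend the lower bound $4\Delta-3$ to all $\Delta\le5$.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.1,
  hub/.style={draw,circle,fill=white,minimum size=7pt,inner sep=0pt},
  dot/.style={circle,fill=black,minimum size=3pt,inner sep=0pt}]
\node[hub,label=90:$p$] (p) at (4.5,2.2) {};
\node[hub,label=-90:$q$] (q) at (4.5,-2.2) {};
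\foreach \i in {0,...,6}{
  \node[hub] (a\i) at (1.5*\i,0) {};
  \draw[gray] (p)--(a\i)--(q);}
\draw[very thick] (a0)--(a1) (a2)--(a3) (a4)--(a5);
\draw[very thick] (a6) .. controls (9,4.1) and (0,4.1) .. (a0);
\foreach \i/\j in {1/2,3/4,5/6}{
  \foreach \h in {-0.27,-0.09,0.09,0.27}{
    \node[dot] (x) at (1.5*\i+0.75,\h) {};
    \draw (a\i)--(x)--(a\j);}}
\foreach \t in {155,180,205}{
  \node[dot] (x) at (\t:0.7) {};
  \draw (a0)--(x);}
\node at (0,-0.42) {$a_0$};
\node at (9.1,-0.42) {$a_6$};
\end{tikzpicture}
\caption{The graph $G_7$, with $\Delta=7$ and $\chis=25$. The vertices
$a_0,\ldots,a_6$ run from left to right. Spokes are gray and links are thick.}
\label{fig:ring}
\end{figure}

Both ingredients of the construction are known. Copies of $K_{2,\Delta}$ are the
basis of the example in~\cite{FGST}. Odd cycles with pendant edges were used by
Hud\'ak, Lu\v{z}ar, Sot\'ak, and \v{S}krekovski~\cite{HLSS} to give lower bounds
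for planar graphs of given girth. Our new step is to run an odd cycle through
all the degree 2 vertices of a $K_{2,\Delta}$, and to replace alternate edges of
this cycle by sets of common neighbors. The value $4\Delta-3$ was previously
reached for $K_5$-minor-free graphs by Cames van Batenburg, de Joannis de
Verclos, Kang, and Pirot~\cite{CJKP}. Their example is a strong clique that
contains $K_{3,\Delta}$, so it is not planar.

Theorem~\ref{thm:main} falls short of determining the maximum of $\chis$ for
planar graphs. It raises the lower bound by one color, only for odd $\Delta$,
and it leaves the upper bound at $4\Delta$. It also has no consequence for
Wegner's conjecture itself, since the line graph of a planar graph need not be
planar. We expect that the new lower bound is the right one.

\begin{conj}
\label{conj:upper}
Every planar graph $G$ with maximum degree $\Delta\ge1$ satisfies
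$\chis(G)\le4\Delta-3$.
\end{conj}

This is easy for $\Delta\le2$. For $\Delta=3$ it is a theorem of Kostochka, Li,
Ruksasakchai, Santana, Wang, and Yu~\cite{KLRSWY}.

\section{Definitions and notation}
\label{sec:defs}

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of a
vertex $v$, and $d(v)$ for its degree. For a set $Q$ of edges, let
$N_Q(v)=\{x: vx\in Q\}$ and $d_Q(v)=|N_Q(v)|$. For a vertex set $B$, the
subgraph induced by $B$ is $G[B]$. A \emph{matching} is a set of pairwise
disjoint edges. The word ``adjacent'' always refers to the whole graph $G$. In
particular, two edges of a strong clique $Q$ may conflict because of an edge
outside $Q$.

We use two standard facts: a planar graph has no $K_5$ minor, and it has no
$K_{3,3}$ subgraph.

\section{Proof of Main Theorem}
\label{sec:proof}

We start with part (a). The edges of $G_\Delta$ are of two kinds, spokes and
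ring edges. Each of the $2\Delta$ spokes needs a color of its own. We assign
each ring edge to a vertex of a cycle of length $\Delta$, so that each color
class gives an independent set in this cycle. Since the cycle is odd, a color
class reaches fewer than half of its vertices. Counting then shows that the ring
edges need $2\Delta-3$ further colors.

Let $\Delta=2m+1$, with $m\ge3$. Begin with vertices $p$, $q$, and
$a_0,\ldots,a_{2m}$, where subscripts are taken modulo $2m+1$. Form $G_\Delta$
as follows.
\begin{enumerate}
\item[(1)] Join each $a_i$ to both $p$ and $q$. These edges are the
\emph{spokes}.
\item[(2)] For each $i\in\{0,2,\ldots,2m\}$, add the edge $a_ia_{i+1}$. These
$m+1$ edges are the \emph{links}.
\item[(3)] For each $i\in\{1,3,\ldots,2m-1\}$, add $\Delta-3$ new vertices, each
adjacent to $a_i$ and $a_{i+1}$.
\item[(4)] Add $\Delta-4$ new vertices, each adjacent only to $a_0$.
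\end{enumerate}
The edges added in (2)--(4) are the \emph{ring edges}.

\begin{observation}
\label{obs:basic}
The graph $G_\Delta$ is planar, has maximum degree $\Delta$, and has exactly
$4m^2-m-2$ ring edges.
\end{observation}

\begin{proof}
Draw the cycle $a_0a_1\cdots a_{2m}$ on the equator of a sphere, put $p$ and $q$
at the poles, and draw the spokes along meridians. To get $G_\Delta$, we replace
some edges of the cycle by parallel paths of length 2 and attach leaves to
$a_0$. Both operations preserve planarity.

Vertices $p$ and $q$ have degree $\Delta$. Vertex $a_0$ is incident to two
spokes, two links, and $\Delta-4$ other edges. Every other $a_i$ is incident to
two spokes, one link, and $\Delta-3$ other edges. All remaining vertices have
degree at most 2. Finally, the number of ring edges is
\[
(m+1)+2m(2m-2)+(2m-3)=4m^2-m-2. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:spokes}
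Each spoke conflicts with every other edge of $G_\Delta$.
\end{lemma}

\begin{proof}
Every edge has some $a_i$ as an endpoint. Every spoke has $p$ or $q$ as an
endpoint, and both $p$ and $q$ are adjacent to every $a_i$.
\end{proof}

The next lemma is the heart of the construction.

\begin{lemma}
\label{lem:ring}
In a strong edge-coloring of $G_\Delta$, each color appears on at most $m$ ring
edges.
\end{lemma}

\begin{proof}
We choose one endpoint of each ring edge to be its \emph{anchor}. The anchor of
the link $a_ia_{i+1}$ is $a_{i+1}$. Every other ring edge has exactly one
endpoint in $\{a_0,\ldots,a_{2m}\}$, and this endpoint is its anchor. Note that
the anchors of the links are $a_1,a_3,\ldots,a_{2m-1}$, and $a_0$.

Two ring edges with the same anchor share an endpoint, so they conflict. Now
suppose that $e$ has anchor $a_i$ and $f$ has anchor $a_{i+1}$, where
$0\le i\le 2m$. We claim that $e$ and $f$ conflict. If $i$ is even, then $a_i$
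and $a_{i+1}$ are joined by a link, and the claim holds. If $i$ is odd, then
$i+1\in\{2,4,\ldots,2m\}$, so $f$ is not a link and was not added in (4). Hence
$f=a_{i+1}x$ for a vertex $x$ added in (3), and the other neighbor of $x$ is
$a_i$. Since $a_i$ is an endpoint of $e$, the claim holds again.

So the ring edges of one color have distinct anchors, no two of which are
consecutive in the cyclic order $a_0,a_1,\ldots,a_{2m}$. An independent set in a
cycle of length $2m+1$ has at most $m$ vertices, which proves the lemma.
\end{proof}

Next we prepare for part (b). Fix $\Delta\ge19$ and a planar graph $G$ with
maximum degree at most $\Delta$. Suppose that $G$ has a strong clique $Q$ with
$|Q|\ge4\Delta-3$. Call a vertex $v$ \emph{heavy} if $d_Q(v)\ge9$, and let $B$
be the set of heavy vertices. We show that $B$ consists of four vertices that
meet every edge of $Q$, and then that $G[B]$ has too many edges for $Q$ to be so
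large.

The first step is the contraction argument of~\cite{FGST}.

\begin{lemma}
\label{lem:matching}
The set $Q$ contains no matching of size 5.
\end{lemma}

\begin{proof}
Every two disjoint edges of $Q$ are joined by an edge of $G$. So contracting
five pairwise disjoint edges of $Q$ would give a $K_5$ minor of $G$.
\end{proof}

\begin{lemma}
\label{lem:four}
We have $|B|=4$, and every edge of $Q$ has an endpoint in $B$. Further,
$d_Q(b)\ge\Delta-3$ for each $b\in B$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the set of edges of $Q$ with no heavy endpoint, and let $M$ be a
maximum matching in $Q_0$. We first show that $|B|+|M|\le4$. If not, choose
$B'\subseteq B$ and $M'\subseteq M$ with $|B'|+|M'|=5$. For each $b\in B'$ in
turn, choose a partner in $N_Q(b)$ that is not in $B'$, is not an endpoint of an
edge of $M'$, and is not an earlier partner. These conditions exclude at most
$2(|B'|-1)+2|M'|=8$ vertices of $N_Q(b)$, so a partner exists. The edges joining
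the vertices of $B'$ to their partners, together with $M'$, form a matching of
size 5 in $Q$. This contradicts Lemma~\ref{lem:matching}.

Since $M$ is maximum, every edge of $Q_0$ meets an edge of $M$. Each edge of $M$
meets at most $8+8-1=15$ edges of $Q$, counting itself. Therefore
\[
|Q|\le |B|\Delta+15|M|\le |B|\Delta+15(4-|B|).
\]
If $|B|\le3$, then the right side is at most $3\Delta+15$. This is at most
$4\Delta-4$, since $\Delta\ge19$, contrary to our choice of $Q$. So $|B|=4$, and
thus $M$ and $Q_0$ are empty.

Finally, let $b\in B$. The other three heavy vertices meet at most $3\Delta$
edges, so $d_Q(b)\ge|Q|-3\Delta\ge\Delta-3$.
\end{proof}

\begin{lemma}
\label{lem:common}
If $u$ and $v$ are distinct nonadjacent vertices of $B$, then
$|N(u)\cap N(v)|\ge\Delta-5$.
\end{lemma}

\begin{proof}
Let $X=N_Q(u)\setminus N(v)$ and $Y=N_Q(v)\setminus N(u)$. These sets are
disjoint, and neither contains $u$ or $v$. Let $x\in X$ and $y\in Y$. The
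disjoint edges $ux$ and $vy$ conflict, but none of $uv$, $uy$, and $xv$ is an
edge of $G$. So $xy$ is an edge. Since $G$ has no $K_{3,3}$ subgraph, one of $X$
and $Y$ has at most two vertices; say $|X|\le2$. Now Lemma~\ref{lem:four} gives
$|N(u)\cap N(v)|\ge d_Q(u)-|X|\ge\Delta-5$.
\end{proof}

\begin{lemma}
\label{lem:inside}
The graph $G[B]$ has at least four edges.
\end{lemma}

\begin{proof}
Suppose that some $u\in B$ is adjacent to neither of two other vertices
$v,w\in B$. By Lemma~\ref{lem:common}, each of $N(v)$ and $N(w)$ contains at
least $\Delta-5$ vertices of $N(u)$. Since $|N(u)|\le\Delta$, the vertices $u$,
$v$, and $w$ have at least $\Delta-10\ge3$ common neighbors. This gives a
$K_{3,3}$ subgraph, which is impossible. So each of the four vertices of $G[B]$
has degree at least 2 in $G[B]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), consider a strong edge-coloring of $G_\Delta$. By
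Observation~\ref{obs:basic} and Lemma~\ref{lem:ring}, the number of colors on
the ring edges is at least
\[
\left\lceil\frac{4m^2-m-2}{m}\right\rceil
=\left\lceil 4m-1-\frac2m\right\rceil=4m-1=2\Delta-3,
\]
where we use $m\ge3$. By Lemma~\ref{lem:spokes}, the spokes use $2\Delta$
further colors. Hence $\chis(G_\Delta)\ge4\Delta-3$.

For (b), suppose that $G$ and $Q$ are as above. By Lemma~\ref{lem:four}, every
edge of $Q$ meets $B$, and $|B|=4$. So Lemma~\ref{lem:inside} gives
\[
|Q|\le\sum_{b\in B}d(b)-|E(G[B])|\le4\Delta-4,
\]
which contradicts $|Q|\ge4\Delta-3$.
\end{proof}

\section{An Optimal Coloring and Small Maximum Degree}
\label{sec:more}

We now show that our count for $G_\Delta$ is exact, so these graphs satisfy
Conjecture~\ref{conj:upper} with equality. The coloring walks around the ring
and uses the colors in rotation.

\begin{theorem}
\label{thm:exact}
For every odd $\Delta\ge7$, we have $\chis(G_\Delta)=4\Delta-3$.
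\end{theorem}

\begin{proof}
Give each spoke its own color. By Theorem~\ref{thm:main}(a), it suffices to
color the ring edges with $r$ further colors, where $r=2\Delta-3=4m-1$.

Let $E_i$ be the set of ring edges incident to $a_i$, and let $F_i$ be $E_i$
with its links removed. Note that $|E_i|=\Delta-2$. Arrange the ring edges in
the cyclic order
\[
F_0,\ a_0a_1,\ F_1,\ F_2,\ a_2a_3,\ F_3,\ F_4,\ \ldots,\
F_{2m-1},\ F_{2m},\ a_{2m}a_0,
\]
with each $F_i$ in any order. Insert two empty positions just before $a_0a_1$.
By Observation~\ref{obs:basic}, there are now $4m^2-m=mr$ positions. Color them
$1,2,\ldots,r,1,2,\ldots,r,\ldots$ in order. Any $r$ cyclically consecutive
positions get distinct colors.

Each set $E_i\cup E_{i+1}$ occupies consecutive positions, apart from the two
empty ones. If $a_ia_{i+1}$ is a link, then this set has $2\Delta-5$ edges, so
it lies within $2\Delta-3=r$ consecutive positions. Otherwise, neither $a_i$ nor
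$a_{i+1}$ is $a_0$, and the set occupies exactly $2\Delta-4$ consecutive
positions. In both cases its edges get distinct colors.

It remains to check that every two conflicting ring edges $e$ and $f$ lie in a
common set $E_i\cup E_{i+1}$. Choose an endpoint $x$ of $e$ and an endpoint $y$
of $f$ that are equal or adjacent. If both are in $\{a_0,\ldots,a_{2m}\}$, then
they are equal or consecutive, and we are done. So assume, by symmetry, that $x$
was added in step (3) or (4). Now $N(x)\subseteq\{a_i,a_{i+1}\}$ for some $i$.
Each of $e$ and $f$ has an endpoint in $N(x)$, so both lie in
$E_i\cup E_{i+1}$.
\end{proof}

Theorem~\ref{thm:main}(b) needs some lower bound on $\Delta$, as the next
examples show. We make no claim of novelty for them. With
Theorem~\ref{thm:main}(a), they give the lower bound $4\Delta-3$ for every odd
$\Delta$.

\begin{proposition}
\label{prop:small}
For each $\Delta\in\{1,\ldots,5\}$, some planar graph $G$ with maximum degree
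$\Delta$ satisfies $\oms(G)\ge4\Delta-3$.
\end{proposition}

\begin{proof}
If two edges $uv$ and $xy$ do not conflict, then $uxvy$ is a 4-cycle in the
complement of $G$.

For $\Delta=1,2,3$, take $K_2$, the 5-cycle, and the triangular prism. These
have 1, 5, and 9 edges, and their complements have no 4-cycle.

For $\Delta=4$, subdivide one edge of the octahedron. This graph has 13 edges.
Its complement consists of a 5-cycle and a triangle that share one vertex, so it
has no 4-cycle.

For $\Delta=5$, take vertices $0,\ldots,7$, and join each $i$ to $i\pm1$ and
$i\pm2$, modulo 8. This is the square antiprism. Add the diagonals $04$ and $15$
in its two 4-faces. The resulting planar graph has 18 edges. Its complement is
the 8-cycle $0,3,6,1,4,7,2,5$ with chords $26$ and $37$, and the only 4-cycle of
the complement is $2,6,3,7$. So the 17 edges other than $23$ form a strong
clique.
\end{proof}

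\end{document}
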